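\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NG}{\mathbb{NG}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title[Isomorphic embeddings of the noncommutative Gurarij space]
{Isomorphic embeddings and automorphisms of the noncommutative Gurarij space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a C*-algebra $A$ contains a completely isomorphic copy of the
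noncommutative Gurarij space $\NG$, then the stabilization of $A$ contains every
finite-dimensional subspace of $C^*(\F_\infty)$ almost completely isometrically.
We deduce that the nuclear operator space $\NG$ is not completely isomorphic to a
subspace of an exact, or even of a locally reflexive, C*-algebra. As a Banach
space, $\NG$ is not isomorphic to a complemented subspace of any C*-algebra. We
also show that every separable nuclear operator space embeds equivariantly into
$\NG$, that some separable $1$-exact operator space does not, and that $\NG$ is
not completely isometric to a nontrivial minimal tensor product.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{noncommutative Gurarij space} $\NG$ was introduced by Oikhberg
\cite{Oi} as an operator space counterpart of the Banach space of Gurarij
\cite{Gu}. It is a separable $1$-exact operator space with an extension
property: for finite-dimensional $1$-exact spaces $E\subset F$, every complete
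isometry $E\to\NG$ extends to an embedding of $F$ whose completely bounded
distortion is as close to $1$ as one wishes. Lupini \cite{L16} proved that $\NG$
is unique and nuclear, and that it contains all separable $1$-exact operator
spaces. The ranges of its completely contractive projections are exactly the
separable nuclear operator spaces \cite{L15}. Later work treats its universal
operators \cite{L18} and the extreme amenability of its automorphism group
\cite{BLLM}.

Kirchberg and Wassermann \cite{KW} found a separable nuclear operator system
with no unital completely isometric embedding into an exact C*-algebra. Items
(7) and (8) of Lupini's main theorem \cite[Theorem 1.1]{L16} say that $\NG$ has
no completely isometric embedding into an exact C*-algebra, and that it is not
completely isometric to a C*-algebra or to a ternary ring of operators (TRO).
These results are proved by identifying the C*-algebra or the TRO that the space
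must generate, and this information is lost under a complete isomorphism. To our
knowledge it has not been decided whether every separable exact operator space
is \emph{completely isomorphic} to a subspace of an exact C*-algebra.

Item (5) of the same theorem concerns the group $\Aut(X)$ of surjective complete
isometries of $X$, with the topology of pointwise convergence. Call a completely
isometric embedding $X\subset Z$ \emph{equivariant} if there is a topological
group embedding $\alpha\mapsto\widehat\alpha$ of $\Aut(X)$ into $\Aut(Z)$ such
that $\widehat\alpha$ extends $\alpha$. Lupini embeds into $\NG$ in this way
every separable $M_n$-space, that is, every separable subspace of an algebra
$C(K,M_n)$. Ben Yaacov \cite{BY} had treated real Banach spaces and the
classical Gurarij space. It is natural to ask whether the same can be done for
all separable $1$-exact spaces.

The following theorem answers both questions. We write $\mathcal K$ for the
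algebra of compact operators on $\ell^2$.

\begin{theorem}\label{main}
Suppose that $A$ is a C*-algebra and $u:\NG\to A$ is an injective bounded linear
map whose inverse is completely bounded. Set $C=\|u\|\,\|u^{-1}\|_{cb}$.
\begin{enumerate}
\item For all $d\in\N$ and $\varepsilon>0$, $A$ has a subspace at completely
bounded distance at most $C^2+\varepsilon$ from $\mathrm{MAX}(\ell^1_d)$; see
\S\ref{s:lower}.
\item For every $\varepsilon>0$, every finite-dimensional subspace of
$C^*(\F_\infty)$ is at completely bounded distance at most $1+\varepsilon$ from
a subspace of $\mathcal K\otimes A$; see \S\ref{s:local}.
\item $A$ is not locally reflexive. In particular, $\NG$ is not completely
isomorphic to a subspace of an exact C*-algebra or of an exact TRO; see
\S\ref{s:lr}.
\end{enumerate}
Furthermore, the following statements hold.
\begin{enumerate}
\setcounter{enumi}{3}
\item $\NG$ is not isomorphic as a Banach space to a complemented subspace of a
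C*-algebra or of a TRO; see \S\ref{s:proj}.
\item Every separable nuclear operator space embeds equivariantly into $\NG$, as
the range of a completely contractive projection that commutes with every
$\widehat\alpha$; see \S\ref{s:equiv}.
\item There is a separable $1$-exact operator space $X$ such that, for every
completely isometric embedding of $X$ into a separable nuclear operator space
$Z$, some element of $\Aut(X)$ does not extend to a complete isometry $Z\to Z$.
In particular $X$ does not embed equivariantly into $\NG$; see
\S\ref{s:counter}.
\item $\NG$ is not completely isometric to $X\otimes_{\min}Y$ for any operator
spaces $X,Y$ of dimension at least $2$; see \S\ref{s:prime}.
\end{enumerate}
\end{theorem}

Items (3), (4) and (5) strengthen, in this order, item (7), item (8) and the
embedding statement in item (5) of \cite[Theorem 1.1]{L16}. Item (7) answers the
question from \cite[\S5.7]{L16} whether $\NG\otimes\NG$ is completely isometric
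to $\NG$.

The map $u$ is not assumed to be completely bounded. The assumption on $u^{-1}$
cannot be dropped, since every operator space has an isometric, completely
contractive embedding into an abelian C*-algebra. Item (2) is the best possible
conclusion about finite-dimensional subspaces of $\mathcal K\otimes A$; see
Remark \ref{r:optimal}. We do not know whether its global form is true, namely
whether $\mathcal K\otimes A$ must contain a completely isometric copy of all of
$C^*(\F_\infty)$. Exact C*-algebras are locally reflexive by a theorem of
Kirchberg \cite[Chapter 9]{BO}. According to a recent preprint of Zhao and Dong
\cite{ZD} the converse fails, so item (3) covers a strictly larger class.

Items (1) and (4) are proved with inductive limits indexed by a tree. The idea
of accumulating a defect along the levels of a tree comes from the work of Ditor
\cite{Di} on averaging operators, and from the predual of $\ell^1$ of Benyamini
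and Lindenstrauss \cite{BL}, which is not isomorphic to a complemented subspace
of a $C(K)$ space. We measure the defect by a square function in $A$, which
allows us to truncate by functional calculus. Item (2) adapts the blocking
argument of James \cite{Ja}, with the help of embezzlement of entanglement
\cite{vDH,LTW}. Items (5) and (6) belong to the circle of questions about
Kat\v{e}tov functors \cite{KM}; for obstructions in the discrete setting see
\cite{KS}.

Four sections follow. Section \ref{s:back} lists the known facts that we use.
Section \ref{s:tree} introduces the spaces indexed by a tree and proves (1) and
(4). Section \ref{s:cstar} deduces (2) and (3), and Section \ref{s:further}
contains the proofs of (5), (6) and (7).

\section{Background material}\label{s:back}

\subsection{Operator spaces}

We refer to \cite{Pa,Pi} for operator spaces. All tensor products of operator
spaces are minimal, $\tr$ is the normalized trace, and ucp stands for unital
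completely positive. The inverse of an injective map is defined on its range.

By \emph{Wittstock's theorem} we mean the following statement
\cite[Theorems 8.2--8.4]{Pa}. If $E$ is a subspace of a unital C*-algebra $A$
and $\phi:E\to B(H)$ is a complete contraction, then $\phi(x)=V^*\pi(x)W$ for a
unital representation $\pi$ of $A$ and isometries $V,W$. In particular $\phi$
has a completely contractive extension to $A$. For nonunital algebras we apply
this to the unitization.

An operator space $Z$ is \emph{$1$-exact} if its finite-dimensional subspaces
embed into matrix algebras with completely bounded distortion arbitrarily close
to $1$. It is \emph{nuclear} if its identity map is a pointwise limit of
compositions $Z\to M_k\to Z$ of complete contractions. A nuclear space is
$1$-exact. By Wittstock's theorem it also has the following property.
\begin{itemize}
\item[(N)] If $E\subset F$ are finite-dimensional operator spaces, $f:E\to Z$ is
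a complete contraction, and $\varepsilon>0$, then there is a complete
contraction $g:F\to Z$ with $\|g|_E-f\|<\varepsilon$.
\end{itemize}

A C*-algebra $A$ is \emph{locally reflexive} \cite{EH} if every complete
contraction from a finite-dimensional operator space to $A^{**}$ is a
point-weak* limit of complete contractions into $A$. For finite-dimensional $F$
one has $CB(F^*,A)=A\otimes F$. Thus local reflexivity means that the unit ball
of $A\otimes F$ is weak*-dense in that of $A^{**}\otimes F$ for every such $F$.
Replacing $F$ with $M_N(F)$ shows that it passes to $M_N(A)$.

\subsection{Free groups}\label{s:free}

Let $g_1,\dots,g_d$ be the generators of $\F_d$, and let $U_1,\dots,U_d$ be the
corresponding unitaries of the full C*-algebra $C^*(\F_d)$. Let $\lambda$ be the
left regular representation, and let $I$ be its kernel in $C^*(\F_d)$. Fell's
absorption principle and the standard estimate for free generators give
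\begin{equation}\label{e:fell}
\Big\|\sum_i\lambda(g_i)\otimes U_i\Big\|=\Big\|\sum_i\lambda(g_i)\Big\|
\le2\sqrt d;
\end{equation}
see \cite[Chapters 8 and 9]{Pi}.

Following Wassermann \cite{Wa}, fix a decreasing sequence of finite index normal
subgroups of $\F_d$ with trivial intersection. Let
$\lambda_n:C^*(\F_d)\to M_{q_n}$ be the permutation representations on the
quotients. Then $\tr\circ\lambda_n$ converges pointwise to the canonical trace.
Fix also a free ultrafilter $\mathcal U$ on $\N$. Given an operator space $Z$
and complete contractions $\rho_n:Z\to M_{q_n}$, set
\begin{equation}\label{e:mu}
\mu(z\otimes b)=\lim_{\mathcal U}\tr\big(\rho_n(z)\lambda_n(b)^{T}\big).
\end{equation}
Since $a\otimes b\mapsto\tr(ab^T)$ is a state on $M_q\otimes M_q$, the
functional $\mu$ is contractive on $Z\otimes C^*(\F_d)$. It is positive if $Z$
is a C*-algebra and the $\rho_n$ are completely positive. It vanishes on
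$Z\otimes I$ by the Cauchy--Schwarz inequality, because
$\tr\lambda_n(b^*b)\to0$ for $b\in I$. Note that
$\lambda_n(g)^T=\lambda_n(g)^{-1}$ for $g\in\F_d$.

For $y=(y_1,\dots,y_d)\in M_K^d$, let $\|y\|_{\max}$ be the supremum of
$\|\sum_ic_i\otimes y_i\|$ over all $N$ and all contractions $c_i\in M_N$. This
is the norm of $\sum_ie_i\otimes y_i$ in $\mathrm{MAX}(\ell^1_d)\otimes M_K$,
and it equals $\|\sum_iU_i\otimes y_i\|$. It is also the completely bounded norm
of the map $\ell^\infty_d\to M_K$, $e_i\mapsto y_i$. If $\|y\|_{\max}\le1$, then
there are $\alpha_i,\beta_i\in M_K$ with
\begin{equation}\label{e:fact}
y_i=\alpha_i^*\beta_i,\qquad\sum_i\alpha_i^*\alpha_i\le1,\qquad
\sum_i\beta_i^*\beta_i\le1.
\end{equation}
Indeed, Wittstock's theorem gives $y_i=V^*p_iW$ with orthogonal projections
$p_i$. Take the polar decomposition $p_iW=v_i\beta_i$ and put
$\alpha_i=v_i^*p_iV$.

For a tuple $b=(b_1,\dots,b_d)$ in a C*-algebra we set
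\[
\gamma(b)=\inf\Big\{\Big\|\sum_ib_i\otimes y_i\Big\|:
K\in\N,\ y\in M_K^d,\ \|y\|_{\max}=1\Big\}.
\]
If the $b_i$ are contractions and $\gamma(b)>0$, then $e_i\mapsto b_i$ is a
complete contraction on $\mathrm{MAX}(\ell^1_d)$ whose inverse has completely
bounded norm $1/\gamma(b)$.

\subsection{The noncommutative Gurarij space}

We use the following results of Lupini.
\begin{itemize}
\item[(G1)] $\NG$ is nuclear. Every separable nuclear operator space is
completely isometric to the range of a completely contractive projection of
$\NG$ \cite{L16,L15}.
\item[(G2)] Let $Z$ be separable and $1$-exact. Suppose that for every subspace
$E\subset M_n$, complete isometry $f:E\to Z$, and $\varepsilon>0$, there is a
complete isometry $\psi:M_n\to Z$ with $\|\psi|_E-f\|<\varepsilon$. Then $Z$ is
completely isometric to $\NG$ \cite[Proposition 4.8]{L16}.
\item[(G3)] The TRO generated by any completely isometric copy of $\NG$ is its
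universal TRO \cite[Theorem 1.1(4)]{L16}. In particular, every contractive
functional on that copy extends to a triple morphism from this TRO to $\C$.
\end{itemize}

\section{Operator spaces indexed by a tree}\label{s:tree}

\subsection{The construction}\label{s:constr}

Suppose that $B$ is a finite-dimensional C*-algebra and that
$\theta_n:B\to M_{N_n}$, $n\in\N$, are ucp maps. Let $\mathcal T$ be the tree of
finite sequences of natural numbers. We write $sn$ for the sequence $s$ followed
by $n$. The \emph{cone} of $s$ is the set of sequences extending $s$, including
$s$ itself. For $s=(n_1,\dots,n_k)$ put
\[
M_s=M_{N_{n_1}}\otimes\dots\otimes M_{N_{n_k}},\qquad D_s=M_s\otimes B,
\]
with $M_\emptyset=\C$. Define ucp maps $\Theta_{sn}:D_s\to D_{sn}$ by
$\Theta_{sn}(a\otimes b)=a\otimes\theta_n(b)\otimes1$.

For $a\in D_s$ let $\iota_s(a)$ be the element $x$ of the C*-algebra
$\prod_{t\in\mathcal T}D_t$ that vanishes outside the cone of $s$ and satisfies
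$x_s=a$ and $x_{tn}=\Theta_{tn}(x_t)$ for $t$ in that cone. Then
$\|\iota_s(a)\|=\|a\|$. Let $X(B,\theta)$ be the closed span of the spaces
$\iota_s(D_s)$.

\begin{lemma}\label{l:tree}
The space $X(B,\theta)$ is separable and nuclear. For $x\in X(B,\theta)$ and
$s\in\mathcal T$ one has $\lim_n\|x_{sn}-\Theta_{sn}(x_s)\|=0$.
\end{lemma}

\begin{proof}
Let $F\subset\mathcal T$ be nonempty, finite, and closed under initial segments.
Let $X_F=\sum_{s\in F}\iota_s(D_s)$. Every $x\in X_F$ satisfies
$x_{tn}=\Theta_{tn}(x_t)$ whenever $tn\notin F$. Hence the restriction map
$X_F\to\bigoplus_{s\in F}D_s$ is a complete isometry, and it is onto by
triangularity. By Wittstock's theorem $X_F$ is the range of a completely
contractive projection. The spaces $X_F$ form a directed family with dense
union, and both assertions follow.
\end{proof}

\subsection{Lower estimates}\label{s:lower}

We first show that $\gamma(b)$ can be computed with tuples $y$ that are almost
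normed by a vector state. The proof is the coherent state exchange of Leung,
Toner and Watrous \cite{LTW}.

\begin{lemma}\label{l:embezzle}
Suppose that $\gamma(b)<\kappa$ and $\varepsilon>0$. Then there are $K,N\in\N$,
a tuple $y\in M_K^d$, contractions $c_i\in M_N$, and a unit vector
$\xi\in\C^N\otimes\C^K$ such that
\[
\|y\|_{\max}=1,\qquad\Big\|\sum_ib_i\otimes y_i\Big\|<\kappa,\qquad
\re\Big\langle\sum_i(c_i\otimes y_i)\xi,\xi\Big\rangle>1-\varepsilon.
\]
\end{lemma}

\begin{proof}
Choose $y$ satisfying the first two conditions. Choose contractions $c_i$ and
unit vectors $\xi_0,\eta_0$ with
$\re\langle\sum_i(c_i\otimes y_i)\xi_0,\eta_0\rangle>1-\varepsilon$. For
$L\in\N$ let $H_1=\C^L\otimes(\C^N)^{\otimes(L+1)}$ and
$H_2=\C^L\otimes(\C^K)^{\otimes(L+1)}$. In
$H_1\otimes H_2=\C^L\otimes\C^L\otimes(\C^N\otimes\C^K)^{\otimes(L+1)}$ consider
the unit vectors
\[
\xi=\frac1{\sqrt L}\sum_{l=1}^Le_l\otimes e_l\otimes\xi_0\otimes
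\xi_0^{\otimes l}\otimes\eta_0^{\otimes(L-l)},\qquad
\eta=\frac1{\sqrt L}\sum_{l=1}^Le_l\otimes e_l\otimes\eta_0\otimes
\xi_0^{\otimes l}\otimes\eta_0^{\otimes(L-l)}.
\]
Let $c_i$ and $y_i$ act on the first of the $L+1$ factors. Then
$\re\langle\sum_i(c_i\otimes y_i)\xi,\eta\rangle$ is the number considered
above, independently of $L$.

Let $S_k$ be the unitary of $H_k$ that sends $e_l$ to $e_{l-1}$, with indices
modulo $L$, and moves the first of the $L+1$ factors to the last place. For
$l\ge2$, $S_1\otimes S_2$ maps the $l$-th summand of $\eta$ to the $(l-1)$-th
summand of $\xi$. Thus $\|(S_1\otimes S_2)\eta-\xi\|\le2/\sqrt L$. For large $L$
the tuples $(S_2y_i)$ and $(S_1c_i)$ and the vector $\xi$ are as required.
\end{proof}

Fix $d\in\N$. Choose $d$-tuples $c^{(n)}$ of contractions in matrix algebras
$M_{N_n}$ so that, for every $N$, those with $N_n=N$ are dense among all
$d$-tuples of contractions in $M_N$. Let $B$ be the algebra of functions on
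$\{1,\dots,d\}\times\{\zeta\in\C:\zeta^4=1\}$. Set
\[
\theta_n(f)=\frac1{4d}\sum_{l,\zeta}f(l,\zeta)
\big(1+\re(\bar\zeta c^{(n)}_l)\big),\qquad k_i(l,\zeta)=2d\,\zeta\,\delta_{il}.
\]
Then $\theta_n$ is ucp, $\|k_i\|=2d$, and $\theta_n(k_i)=c_i^{(n)}$. Let
$X_d=X(B,\theta)$.

\begin{proposition}\label{p:lower}
Suppose that $A$ is a C*-algebra and $u:X_d\to A$ is an injective linear map
with $\|u\|\le C$ and $\|u^{-1}\|_{cb}\le1$. For every $\varepsilon\in(0,1/2)$
there is a $d$-tuple $b$ of contractions in $A$ with
$\gamma(b)\ge(1-2\varepsilon)(C+\varepsilon)^{-2}$.
\end{proposition}

\begin{proof}
Let $R=(C+\varepsilon)^2/2$ and $f(t)=\min\{1,R/t\}$, with $f(0)=1$. For
$s\in\mathcal T$ and $i\le d$ set
\[
x_{s,i}=\iota_s(1\otimes k_i),\qquad a_{s,i}=u(x_{s,i}),\qquad
b_{s,i}=a_{s,i}f(|a_{s,i}|).
\]
Then $b_{s,i}\in A$ and $\|b_{s,i}\|\le R$. It suffices to find $s$ such that
the tuple $b_s=(b_{s,i})_i$ satisfies $\gamma(b_s)\ge\frac12-\varepsilon$.
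Suppose that there is none.

Fix an integer $m\ge8d^3C^2/\varepsilon^2$, and let $s_0=\emptyset$. By Lemma
\ref{l:embezzle} and the density of the tuples $c^{(n)}$, we can choose
recursively, for $j=1,\dots,m$, a node $s_j=s_{j-1}n_j$, a tuple
$y^j\in M_{K_j}^d$ with $\|y^j\|_{\max}=1$, and a unit vector $\xi_j$ such that
\begin{equation}\label{e:branch}
\Big\|\sum_ib_{s_{j-1},i}\otimes y^j_i\Big\|<\frac12-\varepsilon,\qquad
\re\Big\langle\sum_i(c_i^{(n_j)}\otimes y^j_i)\xi_j,\xi_j\Big\rangle
>1-\varepsilon.
\end{equation}
Write $M_N=M_{s_m}$ and $M_K=M_{K_1}\otimes\dots\otimes M_{K_m}$. We regard
$c_i^{(n_j)}$ and $y_i^j$ as elements of the $j$-th tensor factors of these
algebras. Let $\xi=\xi_1\otimes\dots\otimes\xi_m\in\C^N\otimes\C^K$.

Evaluation at $s_m$, followed by a state on the factor $B$, gives a complete
contraction $\rho:X_d\to M_N$ with $\rho(x_{s_{j-1},i})=c_i^{(n_j)}$. By
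Wittstock's theorem, $\rho\circ u^{-1}=V^*\pi(\cdot)W$ for a representation
$\pi$ on a Hilbert space $H$ and isometries $V,W:\C^N\to H$. Set
$\xi'=(W\otimes1)\xi$ and $\eta'=(V\otimes1)\xi$. The algebras $A$ and $M_K$ have
commuting actions on $H\otimes\C^K$, and we omit $\pi$ and the tensor signs. For
every $j$ we have
\begin{equation}\label{e:signal}
\re\sum_i\langle a_{s_{j-1},i}\,y^j_i\xi',\eta'\rangle>1-\varepsilon.
\end{equation}

We now select a level $j$. Let $z_{j,i}=\iota_{s_j}(\Theta_{s_j}(1\otimes k_i))$.
This is a contraction, because $\theta_{n_j}(k_i)$ is. The difference
$x_{s_{j-1},i}-z_{j,i}$ is obtained from $x_{s_{j-1},i}$ by deleting its
coordinates in the cone of $s_j$. For fixed $i$ these $m$ differences therefore
have disjoint supports and norm at most $2d$. Hence the elements
$w_{j,i}=a_{s_{j-1},i}-u(z_{j,i})$ satisfy $\|\sum_j\pm w_{j,i}\|\le2dC$ for all
choices of signs. Averaging over the signs and summing over $i$ gives
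\[
\sum_{j=1}^m\sum_{i=1}^d\big(\|w_{j,i}\xi'\|^2+\|w_{j,i}^*\eta'\|^2\big)
\le8d^3C^2.
\]
Fix $j$ for which the inner sum is at most $\varepsilon^2$. From now on we drop
$j$ and $s_{j-1}$ from the notation.

Write $y_i=\alpha_i^*\beta_i$ as in \eqref{e:fact}. Since $a_i=u(z_i)+w_i$, and
$\beta_i$ is a contraction commuting with $w_i$,
\[
\Big(\sum_i\|a_i\beta_i\xi'\|^2\Big)^{1/2}
\le C\Big(\sum_i\|\beta_i\xi'\|^2\Big)^{1/2}
+\Big(\sum_i\|w_i\xi'\|^2\Big)^{1/2}\le C+\varepsilon.
\]
In the same way $(\sum_i\|a_i^*\alpha_i\eta'\|^2)^{1/2}\le C+\varepsilon$.

Let $g(t)=(t-R)_+/t^3$, with $g(0)=0$, and let $r_i=g(|a_i|)a_i^*$. Since
$1-f(t)=t^2g(t)$, we have
\[
a_i-b_i=a_ir_ia_i,\qquad\|r_i\|\le\sup_{t>0}\frac{(t-R)_+}{t^2}=\frac1{4R}.
\]
Consequently
\[
\Big|\sum_i\langle(a_i-b_i)y_i\xi',\eta'\rangle\Big|
=\Big|\sum_i\langle r_ia_i\beta_i\xi',a_i^*\alpha_i\eta'\rangle\Big|
\le\frac{(C+\varepsilon)^2}{4R}=\frac12.
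\]
Together with \eqref{e:signal} this gives
$\|\sum_ib_i\otimes y_i\|>\frac12-\varepsilon$, which contradicts
\eqref{e:branch}.
\end{proof}

By Lemma \ref{l:tree} and (G1), $\NG$ contains every $X_d$. After rescaling $u$,
Proposition \ref{p:lower} gives item (1) of Theorem \ref{main}.

\subsection{Projections}\label{s:proj}

Fix $m\in\N$ and let $d=m^2$. Let now $B$ be the algebra of functions on
$\{1,\dots,d\}\times\{\pm1\}$. Define $k_i\in B$ and, for $\sigma\in\{\pm1\}^d$,
a state $f_\sigma$ on $B$ by
\[
k_i(l,\pm1)=\pm\delta_{il},\qquad f_\sigma(y)=\frac1d\sum_ly(l,\sigma_l).
\]
Take $N_n=1$, and let $(\theta_n)$ list each $f_\sigma$ infinitely often. Let
$Y_m=X(B,\theta)$. Here $D_s=B$ and $\Theta_{sn}(y)=\theta_n(y)1$.

\begin{proposition}\label{p:proj}
Suppose that $A$ is a C*-algebra, and that $u:Y_m\to A$ and $P:A\to Y_m$ are
bounded linear maps with $Pu=id$. Then $\|u\|\,\|P\|\ge(m/24)^{1/3}$.
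\end{proposition}

\begin{proof}
We may assume that $\|u\|=1$. Let $C=\|P\|$ and $\delta=1/(4C^2)$. Set
\[
a_{s,i}=u(\iota_s(k_i)),\qquad h_s=\sum_i(a_{s,i}^*a_{s,i}+a_{s,i}a_{s,i}^*),
\qquad e_s=h_s(h_s+\delta)^{-1}\in A.
\]
The inequality $(t+\delta)^2\ge4t\delta$ gives $e_s^2\le C^2h_s$ and
$\|(1-e_s)h_s(1-e_s)\|\le\delta/4$. By the latter, $a_{s,i}(1-e_s)$ and
$(1-e_s)a_{s,i}$ have norm at most $\sqrt\delta/2$. So
$\|a_{s,i}-e_sa_{s,i}e_s\|\le1/(2C)$, and the coordinate
$y_{s,i}=(P(e_sa_{s,i}e_s))_s$ is within $1/2$ of $k_i$.

Put $b_{s,\sigma}=e_s(\sum_i\sigma_ia_{s,i})e_s$. Averaging over $\sigma$ gives
\begin{equation}\label{e:gain}
\mathbb E_\sigma\re f_\sigma\big((Pb_{s,\sigma})_s\big)
=\frac1d\sum_i\re\frac{y_{s,i}(i,1)-y_{s,i}(i,-1)}2\ge\frac12.
\end{equation}

We choose recursively sign vectors $\sigma^j$ and nodes $s_j=s_{j-1}n_j$, with
$s_0=\emptyset$ and $\theta_{n_j}=f_{\sigma^j}$, such that
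\[
S_j=\sum_{l=1}^jb_{s_{l-1},\sigma^l}\quad\text{satisfies}\quad
\re(PS_j)_{s_j}\ge j/3\ \text{ pointwise}.
\]
Suppose that this has been done for $j$. By \eqref{e:gain} there is
$\sigma^{j+1}$ with $\re f_{\sigma^{j+1}}((PS_{j+1})_{s_j})\ge j/3+1/2$. By Lemma
\ref{l:tree}, any sufficiently large $n$ with $\theta_n=f_{\sigma^{j+1}}$ can
serve as $n_{j+1}$. After $m$ steps we obtain $m/3\le C\|S_m\|$.

To bound $S_m$, let $\tau_{ji}$ be independent random signs and let
$x=\sum_{j=1}^m\iota_{s_{j-1}}(\sum_i\tau_{ji}k_i)$. The $j$-th summand has norm
$1$ and vanishes outside the cone of $s_{j-1}$. On the cone of $s_j$ it is the
constant $t_j=d^{-1}\sum_i\tau_{ji}\sigma^j_i$. Thus $\|x\|\le1+\sum_j|t_j|$, and
$(\mathbb E\|x\|^2)^{1/2}\le1+m/\sqrt d=2$. It follows that
\[
\sum_jh_{s_{j-1}}=\mathbb E\big(u(x)^*u(x)+u(x)u(x)^*\big)\le8.
\]
Each $\sum_i\sigma_ia_{s,i}$ is a contraction. Writing $S_m$ as the product of a
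row, a diagonal matrix, and a column, we get
$\|S_m\|\le\|\sum_je_{s_{j-1}}^2\|\le8C^2$. Hence $m\le24C^3$.
\end{proof}

By (G1) every $Y_m$ is contractively complemented in $\NG$. Hence the identity
of $\NG$ does not factor boundedly through a C*-algebra. Since a TRO is
complemented in its linking algebra, item (4) of Theorem \ref{main} follows.

\begin{remark}
The proof of Lemma \ref{l:tree} shows that $Y_m$ is a separable $L^1$-predual.
So is the $c_0$-sum of the $Y_m$, which by Proposition \ref{p:proj} is not
isomorphic to a complemented subspace of any C*-algebra. This contradicts the
assertion in the title of \cite{Lu}, whose text we have not been able to
consult.
\end{remark}

\section{C*-algebras containing the noncommutative Gurarij space}\label{s:cstar}

\subsection{Removing the distortion}\label{s:local}

For a C*-algebra $A$, let $\gamma_d(A)\in[0,1]$ be the supremum of $\gamma(b)$
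over all $N$ and all $d$-tuples $b$ of contractions in $M_N(A)$.

\begin{lemma}\label{l:james}
One has $\gamma_{d^2}(A)\le\gamma_d(A)^2$. Consequently, if
$\inf_d\gamma_d(A)>0$, then $\gamma_d(A)=1$ for every $d$.
\end{lemma}

\begin{proof}
Let $b=(b_{jk})_{j,k\le d}$ be contractions in $M_N(A)$. Let
$\kappa>\gamma_d(A)$ and $\varepsilon\in(0,1)$. For each $j$ apply Lemma
\ref{l:embezzle} to $(b_{jk})_k$, obtaining $y^j$, $c^j$ and $\xi_j$. As before,
let $y^j_k$ and $c^j_k$ act on the $j$-th factors of $d$-fold tensor products.

The elements $\kappa^{-1}\sum_kb_{jk}\otimes y^j_k$, $j\le d$, are contractions
in a matrix algebra over $A$. Hence there is a tuple $z$ with $\|z\|_{\max}=1$
and
\[
\Big\|\sum_{j,k}b_{jk}\otimes y^j_k\otimes z_j\Big\|<\kappa^2.
\]
Let $t_j=\langle\sum_k(c^j_k\otimes y^j_k)\xi_j,\xi_j\rangle$, so that
$|t_j|>1-\varepsilon$. For arbitrary contractive matrices $c_j'$, the matrices
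$c_{jk}=(1-\varepsilon)t_j^{-1}c^j_k\otimes c'_j$ are contractions. Slicing
$\sum_{j,k}c_{jk}\otimes y^j_k\otimes z_j$ with the vector state of
$\xi_1\otimes\dots\otimes\xi_d$ gives $(1-\varepsilon)\sum_jc'_j\otimes z_j$.
Therefore $\|(y^j_k\otimes z_j)_{j,k}\|_{\max}\ge1-\varepsilon$, and
$\gamma(b)\le\kappa^2/(1-\varepsilon)$.

This proves the first assertion. Iterating it gives
$\inf_n\gamma_n(A)\le\gamma_d(A)^{2^k}$ for all $k$, which proves the second.
\end{proof}

\begin{proposition}\label{p:local}
Suppose that $\gamma_{d+1}(A)=1$, and represent $C^*(\F_d)$ faithfully and
unitally on $H$. Then there are algebras $A_k=M_{N_k}(A)$, $k\in\N$, with the
following properties.
\begin{enumerate}
\item[(a)] There are completely positive contractions $\Psi_k:A_k\to B(H)$ and
contractions $t_{k,i}\in A_k$ such that $\|\Psi_k(t_{k,i})-U_i\|\to0$ for
$i\le d$.
\item[(b)] There are complete contractions $T_k:C^*(\F_d)\to A_k$ and
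$\Phi_k:A_k\to B(H)$ such that $\|\Phi_kT_k(x)-x\|\to0$ for every $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
We suppress the index $k$, and write $\approx$ when the difference tends to $0$
in norm as $k\to\infty$. Choose contractions $b_0,\dots,b_d\in M_N(A)$ with
$\gamma=\gamma(b)>0$ and $\gamma\to1$. Put $U_0=1$. The map
$b_i\mapsto\gamma U_i$ is a complete contraction, so it extends to a map
$\Phi=V^*\pi(\cdot)W$ as in Wittstock's theorem.

If $S$ is a contraction and $S'$ is an isometry, then
$(S-S')^*(S-S')\le2-2\re(S'^*S)$. Thus $S'^*S\approx1$ implies $S\approx S'$.
This gives $\pi(b_i)W\approx VU_i$ and $\pi(b_0)^*V\approx W$. Hence
$t_i=b_0^*b_i$ and $\Psi=W^*\pi(\cdot)W$ satisfy (a).

Let $\sigma$ be the $*$-homomorphism from $C^*(\F_d)$ to the $2\times2$ matrices
over the unitization of $M_N(A)$ given by
\[
\sigma(U_i)=\begin{pmatrix}t_i&(1-t_it_i^*)^{1/2}\\
(1-t_i^*t_i)^{1/2}&-t_i^*\end{pmatrix}.
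\]
Let $\sigma'=(id_{M_2}\otimes\pi)\sigma$ and $W'=\binom W0$. Since
$W'^*\sigma'(U_i)W'=\Psi(t_i)\approx U_i$, we have
$\sigma'(U_i)W'\approx W'U_i$. This relation passes to inverses, products,
linear combinations and norm limits. So $\sigma'(x)W'\approx W'x$ for all
$x\in C^*(\F_d)$. The map $T(x)=b_0\sigma(x)_{11}$ is a complete contraction
into $M_N(A)$, and $\Phi T(x)\approx W^*\pi(\sigma(x)_{11})W\approx x$.
\end{proof}

Let $A$ be as in Theorem \ref{main}. Proposition \ref{p:lower} gives
$\gamma_d(A)\ge C^{-2}$ for all $d$. By Lemma \ref{l:james}, Proposition
\ref{p:local} applies for every $d$. On a finite-dimensional subspace $E$ of
$C^*(\F_\infty)\subset C^*(\F_2)$, the convergence in (b) holds in the
completely bounded norm. Hence $T_k|_E$ is eventually injective and
$\|(T_k|_E)^{-1}\|_{cb}\to1$. This proves item (2).

\begin{remark}\label{r:optimal}
One can take $A=C^*(\F_\infty)$ and $C=1$ in Theorem \ref{main}. Indeed, the
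Paulsen system of $\NG$ is exact, so it embeds into a separable nuclear operator
system $S$ \cite[Theorem 1.3]{L18}. Write a C*-algebra generated by $S$ as a
quotient of $C^*(\F_\infty)$. The inclusion of $S$ is nuclear, so it has a ucp
lift by the Choi--Effros theorem \cite[Appendix C]{BO}. This lift is a complete
isometry. Moreover $\mathcal K\otimes C^*(\F_\infty)$ has the lifting property
\cite[\S13.1]{BO}, so it too embeds completely isometrically into
$C^*(\F_\infty)$. Thus any finite-dimensional space for which the conclusion of
item (2) always holds is a limit of subspaces of $C^*(\F_\infty)$.
\end{remark}

\subsection{Local reflexivity}\label{s:lr}

The algebra $C^*(\F_2)$ is not locally reflexive \cite{EH}; see also Brown's
study of amenable traces on locally reflexive algebras \cite{Br}. We need a
version of this fact that tolerates a fixed error.

\begin{proposition}\label{p:lr}
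Suppose that $D$ is a locally reflexive C*-algebra, $C^*(\F_d)\subset B(H)$
unitally, and $\Psi:D\to B(H)$ is a completely positive contraction. If
$t_1,\dots,t_d\in D$ are contractions with $\|\Psi(t_i)-U_i\|\le\delta<1$, then
$(1-\delta)^2\le2/\sqrt d$.
\end{proposition}

\begin{proof}
Extend $\lambda_n$ to a ucp map on $B(H)$, and let $\rho_n$ be its composition
with $\Psi$. The functional $\mu$ from \eqref{e:mu} is positive and contractive
on $D\otimes C^*(\F_d)$, and $|\mu(t_i\otimes U_i)|\ge1-\delta$.

Let $(\pi,L,\xi)$ be the GNS triple of $\mu(\cdot\otimes1)$, so that
$\|\xi\|\le1$, and let $M=\pi(D)''$. For $0\le b\le1$ we have
$0\le\mu(\cdot\otimes b)\le\mu(\cdot\otimes1)$. Hence there is a unique linear
map $\Gamma:C^*(\F_d)\to M'$ with
\[
\mu(a\otimes b)=\langle\Gamma(b)\pi(a)\xi,\xi\rangle.
\]
It is ucp because $\mu$ is positive. It vanishes on $I$ because $\mu$ vanishes
on $D\otimes I$. We may therefore regard $\Gamma$ as a ucp map on the reduced
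algebra $C^*_r(\F_d)$.

Let $q\in M$ be the projection onto the closure of $M'\xi$. On $qL$ the von
Neumann algebra $M'q$ has commutant $qMq$, and $\xi$ is cyclic for both. Let $J$
and $\Delta$ be the modular conjugation and the modular operator of $(M'q,\xi)$.
By Tomita's theorem \cite[Chapter VI]{Ta}, $J(M'q)J=qMq$. For $x,y\in M'q$ put
\[
s(x,y)=\langle xJyJ\xi,\xi\rangle=\langle\Delta^{1/2}x\xi,y\xi\rangle.
\]
This is a positive sesquilinear form with $s(x,x)\le\|x\|^2$.

Let $v_i=\Gamma(\lambda(g_i))q$ and $x_i=Jq\pi(t_i)qJ$. These are contractions
in $M'q$, and $s(v_i,x_i)=\mu(t_i\otimes U_i)$. By the Cauchy--Schwarz
inequality, $s(v_i,v_i)\ge(1-\delta)^2$.

Put $c_i=Jv_iJ\in qMq$, and identify $M$ with a direct summand of $D^{**}$. The
normal extension of $\mu(\cdot\otimes U_i)$ takes the value
$\langle\Gamma(\lambda(g_i))c_i\xi,\xi\rangle=s(v_i,v_i)$ at $c_i$. Local
reflexivity, applied with $F=\operatorname{span}\{U_1,\dots,U_d\}$, yields
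\[
d(1-\delta)^2\le\sum_is(v_i,v_i)\le\Big\|\sum_ic_i\otimes U_i\Big\|.
\]
For $b\in C^*_r(\F_d)$ let $\bar b\in C^*_r(\F_d)$ be its entrywise complex
conjugate in the canonical basis of $\ell^2(\F_d)$. The map
$b\mapsto J\Gamma(\bar b)qJ$ is linear and ucp into $qMq$, and it sends
$\lambda(g_i)$ to $c_i$. By \eqref{e:fell} the right hand side above is at most
$2\sqrt d$.
\end{proof}

Let $A$ be as in Theorem \ref{main}. By Proposition \ref{p:local}(a), some
$D=M_N(A)$ has a map $\Psi$ and contractions $t_i$ as above with $d=9$ and
$\delta=1/10$. Since $(9/10)^2>2/3$, the algebra $M_N(A)$ is not locally
reflexive, and neither is $A$. Exact C*-algebras are locally reflexive, and an
exact TRO has an exact linking algebra \cite[Theorem 4.4]{KR}. This proves item
(3).

\section{Automorphisms and tensor products}\label{s:further}

\subsection{Equivariant embeddings of nuclear spaces}\label{s:equiv}

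Let $X$ be a separable nuclear operator space, and put $Z_1=X$. Given $Z_k$, let
$K_k$ be the set of complete contractions $Z_k\to M_k$. It is compact and
metrizable in the topology of pointwise convergence. Set
\[
Z_{k+1}=Z_k\oplus^\infty C(K_k,M_k).
\]
We embed $Z_k$ into $Z_{k+1}$ by $x\mapsto(x,\widehat x)$, where
$\widehat x(\chi)=\chi(x)$. Let $Z$ be the inductive limit.

The first coordinate map $Z_{k+1}\to Z_k$ is a left inverse of the embedding.
These maps induce completely contractive projections $Z\to Z_k$ that converge
pointwise to the identity. Every $Z_k$ is separable and nuclear, and hence so is
$Z$.

\begin{proposition}
The space $Z$ is completely isometric to $\NG$.
\end{proposition}

\begin{proof}
We verify (G2). Let $E\subset M_n$, let $f:E\to Z$ be a complete isometry, and
let $\varepsilon>0$. By (N) there is a complete contraction $g:M_n\to Z$ with
$\|g|_E-f\|<\varepsilon$. After composing with a projection, we may assume that
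$g$ takes values in $Z_k$ for some $k\ge n$.

Regard $M_n$ as a corner of $M_k$. Extend $f^{-1}$ to a complete contraction
$Z\to M_n$, and let $\phi\in K_k$ be its restriction to $Z_k$. Then
$\|\phi g(a)-a\|\le\varepsilon\|a\|$ for $a\in E$. Choose a continuous
$p:K_k\to[0,1]$ with $p(\phi)=1$ that vanishes outside the open set
$\{\chi:\|\chi g-\phi g\|<\varepsilon\}$. Define $\psi:M_n\to Z_{k+1}$ by
\[
\psi(a)=\big(g(a),\ (1-p)\,\widehat{g(a)}+p\,a\big).
\]
At each point of $K_k$ the second coordinate is a convex combination of complete
contractions, and at $\phi$ it equals $a$. So $\psi$ is a complete isometry. For
$a\in E$, the distance from $\psi(a)$ to $(g(a),\widehat{g(a)})$ is
$\sup_\chi p(\chi)\|a-\chi g(a)\|\le2\varepsilon\|a\|$. Thus
$\|\psi|_E-f\|<3\varepsilon$.
\end{proof}

An automorphism $\alpha$ of $Z_k$ extends to $Z_{k+1}$ by
$(x,F)\mapsto(\alpha x,\ \chi\mapsto F(\chi\alpha))$. This defines a homomorphism
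$\Aut(Z_k)\to\Aut(Z_{k+1})$. It is continuous because
$(\chi,\alpha)\mapsto\chi\alpha$ is continuous and $K_k$ is compact. It is also
compatible with the first coordinate map. In the limit we obtain a continuous
homomorphism $\alpha\mapsto\widehat\alpha$ from $\Aut(X)$ to $\Aut(Z)$, whose
range commutes with the projection onto $X$. Restriction to $X$ is a continuous
inverse. This proves item (5).

A separable $M_n$-space embeds equivariantly, by $x\mapsto\widehat x$, into the
nuclear space $C(K,M_n)$, where $K$ is its set of complete contractions into
$M_n$. So item (5) contains the embedding statement of
\cite[Theorem 1.1(5)]{L16}.

\subsection{An exact space whose automorphisms do not extend}\label{s:counter}

We use the notation of \S\ref{s:free} with $d=8$. Let
$h=\operatorname{diag}(1,1,1,1,-1,-1,-1,-1)\in M_8$, with diagonal entries
$h(1),\dots,h(8)$. Define
\[
\vartheta_n:M_8\to M_{q_n},\qquad
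\vartheta_n(e_{ij})=\tfrac18\lambda_n(g_i^{-1}g_j).
\]
This is the compression of $a\mapsto a\otimes1$ by the isometry
$8^{-1/2}\sum_ie_i\otimes\lambda_n(g_i)$, so it is ucp. Moreover
$\vartheta_n(h)=0$.

\begin{lemma}\label{l:split}
Suppose that $Z$ is $1$-exact, and that $\iota:M_8\to Z$ and
$\rho_n:Z\to M_{q_n}$ are complete contractions with $\rho_n\iota=\vartheta_n$.
Then, for every $z\in Z$,
\[
\lim_{\mathcal U}\re\tr\rho_n(z)\le\max_\pm\|z\pm\iota(h)\|-\frac34.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be given by \eqref{e:mu}. We claim that it induces a contractive
functional on $Z\otimes C_r^*(\F_8)$. Let $F\subset Z$ be finite-dimensional,
and let $j:F\to M_k$ be an injective complete contraction with
$\|j^{-1}\|_{cb}\le1+\varepsilon$. Extend the maps $\rho_nj^{-1}$ to $M_k$ with
completely bounded norm at most $1+\varepsilon$. Formula \eqref{e:mu} then gives
a functional of norm at most $1+\varepsilon$ on
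$M_k(C^*(\F_8))/M_k(I)=M_k(C_r^*(\F_8))$. The claim follows.

Extend $\mu$ to a contractive functional on $Z\otimes B(\ell^2(\F_8))$. Then
$\nu=\mu\circ(\iota\otimes id)$ is unital and contractive on
$M_8\otimes B(\ell^2(\F_8))$, so it is a state. Consider the isometry
$\Lambda=8^{-1/2}\sum_ie_i\otimes\lambda(g_i^{-1})$. Its range projection is
$\frac18\sum_{i,j}e_{ij}\otimes\lambda(g_i^{-1}g_j)$, and so
$\nu(\Lambda\Lambda^*)=1$.

Let $S$ be the diagonal symmetry of $\ell^2(\F_8)$ whose entry at a reduced word
is $h(i)$ if the word begins with $g_i^{-1}$, and $1$ otherwise. The operator
\[
\Lambda^*(h\otimes S)\Lambda=\frac18\sum_ih(i)\lambda(g_i)S\lambda(g_i^{-1})
\]
is diagonal. For each word $w$, the reduced form of $g_i^{-1}w$ begins with
$g_i^{-1}$ for all but at most one $i$. So every diagonal entry is at least
$3/4$. Since $\nu(\Lambda\Lambda^*)=1$, it follows that $\nu(h\otimes S)\ge3/4$.
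Therefore
\[
\lim_{\mathcal U}\re\tr\rho_n(z)+\frac34
\le\re\mu(z\otimes1+\iota(h)\otimes S)
\le\|z\otimes1+\iota(h)\otimes S\|=\max_\pm\|z\pm\iota(h)\|.\qedhere
\]
\end{proof}

We now construct the space for item (6). Take the algebraic direct sum of copies
of $M_8$ indexed by the triples $i=(v,l,a)\in\{1,2\}\times\N\times\Z$. Identify
all the units to one element $e$. For each $v$, identify the elements $h$ of all
the copies with first index $v$ to one element $h_v$. Call the quotient vector
space $X_0$, and let $\iota_i:M_8\to X_0$ be the canonical maps.

Let $\mathcal E$ be the trace preserving conditional expectation of $M_8$ onto
$\operatorname{span}\{1,h\}$. We define two families of linear maps on $X_0$.
\begin{itemize}
\item For $i=(v,l,a)$, the map $\sigma_i:X_0\to M_8$ is the identity on the copy
$i$. It is $\mathcal E$ on the other copies with first index $v$, and
$\tr(\cdot)1$ on the remaining copies.
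\item For $l\in\N$, $a\in\Z$ and $n\ge1$, the map $\rho_{l,a,n}:X_0\to M_{q_n}$
is $\vartheta_n$ on the two \emph{distinguished} copies $(1,l,a)$ and
$(2,l,a+n)$. It is $\tr(\cdot)1$ on all other copies.
\end{itemize}
They respect the identifications, since $\vartheta_n(h)=0$ and $\tr(h)=0$. Let
$X$ be the closure of the image of $X_0$ under the direct sum of all these maps.
Each $\iota_i$ becomes a complete isometry into $X$.

\begin{lemma}
The space $X$ is separable and $1$-exact.
\end{lemma}

\begin{proof}
Let $F$ be a finite set of indices, and let $X_F=\sum_{i\in F}\iota_i(M_8)$. The
maps $\sigma_i$ have only finitely many different restrictions to $X_F$. Only
finitely many maps $\rho_{l,a,n}$ have both distinguished indices in $F$. For
any other $\rho_{l,a,n}$, name its distinguished indices $i,i'$ so that
$i'\notin F$. It agrees with $\vartheta_n\sigma_i$ on $X_F$, because
$\vartheta_n\mathcal E=\tr(\cdot)1$. Thus finitely many of the maps determine
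all the matrix norms of $X_F$, and $X_F$ embeds completely isometrically into a
matrix algebra. The union of the spaces $X_F$ is dense in $X$.
\end{proof}

For $k\in\Z^\N$ define $\alpha_k$ by
$\alpha_k\iota_{(v,l,a)}=\iota_{(v,l,a+k(l))}$. Composition with $\alpha_k$
permutes each of the two families of maps. So $\alpha_k$ induces an element of
$\Aut(X)$, which fixes $e$, $h_1$ and $h_2$. The next proposition gives item
(6).

\begin{proposition}
If $X\subset Z$ completely isometrically and $Z$ is separable and nuclear, then
some $\alpha_k$ does not extend to a complete isometry $Z\to Z$.
\end{proposition}

\begin{proof}
Suppose that each $\alpha_k$ has such an extension $\beta_k$. Let
$\varepsilon=1/20$.

The maps defining $X$ send $(e,h_1,h_2)$ to $(1,h,0)$, $(1,0,h)$ or $(1,0,0)$.
Hence the assignment
\[
(1,1,1,1)\mapsto e,\qquad(1,-1,0,0)\mapsto h_1,\qquad(0,0,1,-1)\mapsto h_2
\]
is a complete isometry on a subspace of $\ell^\infty_4$. Let
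$g:\ell^\infty_4\to Z$ be an approximate extension as in (N). Put
$z_1=g(0,0,1,1)$ and $z_2=g(1,1,0,0)$. Then
\[
\|z_1+z_2-e\|\le\varepsilon,\qquad\|z_v\pm h_v\|\le1+\varepsilon\quad(v=1,2).
\]

Let $(w_{l,1},w_{l,2})_{l\in\N}$ be dense in $Z\times Z$. Let $P_l$ be the set
of $k\in\Z^\N$ such that $\|\beta_kz_v-w_{l,v}\|<\varepsilon$ for $v=1,2$. These
sets cover $\Z^\N$. For some $l$ we have $\{k(l):k\in P_l\}=\Z$: otherwise,
choosing an omitted value for each $l$ would give a sequence that lies in no
$P_l$. Fix such an $l$ and write $w_v=w_{l,v}$. For each $n\ge0$ pick $k\in P_l$
with $k(l)=-n$, and let $\beta^{(n)}=\beta_k$. Then
\[
\beta^{(n)}\iota_{(v,l,n)}=\iota_{(v,l,0)},\qquad
\|\beta^{(n)}z_v-w_v\|<\varepsilon,\qquad\|w_v\pm h_v\|\le1+2\varepsilon.
\]

Extend $\rho_{l,0,n}$ to a complete contraction $\rho_n:Z\to M_{q_n}$. Since the
$\beta^{(n)}$ are complete isometries, Wittstock's theorem gives complete
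contractions $\rho_n^1,\rho_n^2:Z\to M_{q_n}$ with
\[
\rho_n^1\beta^{(0)}=\rho_n=\rho_n^2\beta^{(n)}.
\]
Then $\rho^v_n\iota_{(v,l,0)}=\vartheta_n$ for $v=1,2$ and all $n\ge1$. By Lemma
\ref{l:split},
\[
\lim_{\mathcal U}\re\tr\rho_n(z_v)
\le\varepsilon+\lim_{\mathcal U}\re\tr\rho_n^v(w_v)\le\frac14+3\varepsilon.
\]
We add these two inequalities and use $\rho_n(e)=1$. This gives
$1-\varepsilon\le\frac12+6\varepsilon$, which is false.
\end{proof}

\subsection{Indecomposability}\label{s:prime}

It remains to prove item (7). Let $X$ and $Y$ be subspaces, of dimension at
least $2$, of unital C*-algebras $A$ and $B$. Suppose that $X\otimes Y$ is
completely isometric to $\NG$. Choose linearly independent $x_1,x_2\in X$ and
linearly independent $y_1,y_2\in Y$. For some $c>0$ there is a contractive
functional $f$ on $X\otimes Y$ with $f(x_i\otimes y_j)=c\,\delta_{ij}$.

Let $T$ be the TRO generated by $X\otimes Y$ in $A\otimes B$. By (G3), $f$
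extends to a triple morphism $\chi:T\to\C$. This induces a character
$z^*z'\mapsto\overline{\chi(z)}\chi(z')$ on the C*-algebra spanned by $T^*T$
\cite[\S8.3]{BLM}. Extend the character to a state of $A\otimes B$, and pass to
its GNS representation. The cyclic vector $\xi$ is then an eigenvector for
$T^*T$.

The positive operators $a_i=x_i^*x_i\otimes1$ and $b_j=1\otimes y_j^*y_j$
satisfy $a_ib_j=b_ja_i$ and $a_ib_j\xi=c^2\delta_{ij}\xi$. Therefore
\[
c^2\|b_2\xi\|^2=\langle b_2a_1b_1\xi,b_2\xi\rangle
=\langle b_2b_1\xi,a_1b_2\xi\rangle=0.
\]
Hence $c^2\xi=a_2b_2\xi=0$, a contradiction. The proof of Theorem \ref{main} is
complete.

\begin{thebibliography}{99}

\bibitem{BLLM} D. Barto\v{s}ov\'a, J. L\'opez-Abad, M. Lupini, and B. Mbombo,
\emph{The Ramsey property for operator spaces and noncommutative Choquet
simplices}, J. Funct. Anal. \textbf{281} (2021); arXiv:2006.04799.

\bibitem{BY} I. Ben Yaacov, \emph{The linear isometry group of the Gurarij space
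is universal}, Proc. Amer. Math. Soc. \textbf{142} (2014), 2459--2467.

\bibitem{BL} Y. Benyamini and J. Lindenstrauss, \emph{A predual of $l_1$ which
is not isomorphic to a $C(K)$ space}, Israel J. Math. \textbf{13} (1972),
246--254.

\bibitem{BLM} D. P. Blecher and C. Le Merdy, \emph{Operator algebras and their
modules}, Oxford University Press, 2004.

\bibitem{Br} N. P. Brown, \emph{Invariant means and finite representation theory
of C*-algebras}, Mem. Amer. Math. Soc. \textbf{184} (2006), no. 865.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{C*-algebras and finite-dimensional
approximations}, American Mathematical Society, 2008.

\bibitem{vDH} W. van Dam and P. Hayden, \emph{Universal entanglement
transformations without communication}, Phys. Rev. A \textbf{67} (2003), 060302.

\bibitem{Di} S. Z. Ditor, \emph{Averaging operators in $C(S)$ and lower
semicontinuous sections of continuous maps}, Trans. Amer. Math. Soc.
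\textbf{175} (1973), 195--208.

\bibitem{EH} E. G. Effros and U. Haagerup, \emph{Lifting problems and local
reflexivity for C*-algebras}, Duke Math. J. \textbf{52} (1985), 103--128.

\bibitem{Gu} V. I. Gurarij, \emph{Spaces of universal placement, isotropic
spaces and a problem of Mazur on rotations of Banach spaces}, Sibirsk. Mat. Zh.
\textbf{7} (1966), 1002--1013.

\bibitem{Ja} R. C. James, \emph{Uniformly non-square Banach spaces}, Ann. of
Math. \textbf{80} (1964), 542--550.

\bibitem{KR} M. Kaur and Z.-J. Ruan, \emph{Local properties of ternary rings of
operators and their linking C*-algebras}, J. Funct. Anal. \textbf{195} (2002),
262--305.

\bibitem{KW} E. Kirchberg and S. Wassermann, \emph{C*-algebras generated by
operator systems}, J. Funct. Anal. \textbf{155} (1998), 324--351.

\bibitem{KM} W. Kubi\'s and D. Ma\v{s}ulovi\'c, \emph{Kat\v{e}tov functors},
Appl. Categ. Structures \textbf{25} (2017), 569--602.

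\bibitem{KS} W. Kubi\'s and S. Shelah, \emph{Homogeneous structures with
nonuniversal automorphism groups}, J. Symb. Log. \textbf{85} (2020), 817--827.

\bibitem{LTW} D. Leung, B. Toner, and J. Watrous, \emph{Coherent state exchange
in multi-prover quantum interactive proof systems}, Chic. J. Theoret. Comput.
Sci. (2013), Article 11.

\bibitem{L15} M. Lupini, \emph{Operator space and operator system analogs of
Kirchberg's nuclear embedding theorem}, J. Math. Anal. Appl. \textbf{431}
(2015), 47--56.

\bibitem{L16} M. Lupini, \emph{Uniqueness, universality, and homogeneity of the
noncommutative Gurarij space}, Adv. Math. \textbf{298} (2016), 286--324.
Statements are numbered as in arXiv:1410.3345.

\bibitem{L18} M. Lupini, \emph{Fra\"{\i}ss\'e limits in functional analysis},
Adv. Math. \textbf{338} (2018), 93--174; arXiv:1510.05188.

\bibitem{Lu} W. Lusky, \emph{Every separable $L_1$-predual is complemented in a
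C*-algebra}, Studia Math. \textbf{160} (2004), 103--116.

\bibitem{Oi} T. Oikhberg, \emph{The non-commutative Gurarii space}, Arch. Math.
\textbf{86} (2006), 356--364.

\bibitem{Pa} V. Paulsen, \emph{Completely bounded maps and operator algebras},
Cambridge University Press, 2002.

\bibitem{Pi} G. Pisier, \emph{Introduction to operator space theory}, Cambridge
University Press, 2003.

\bibitem{Ta} M. Takesaki, \emph{Theory of operator algebras II}, Springer, 2003.

\bibitem{Wa} S. Wassermann, \emph{On tensor products of certain group
C*-algebras}, J. Funct. Anal. \textbf{23} (1976), 239--254.

\bibitem{ZD} Y. Zhao and Z. Dong, \emph{A locally reflexive and nonexact reduced
group C*-algebra}, arXiv:2612.04945 (2026).

\end{thebibliography}
\end{document}
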